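# An elementary proof of Maspero's theorem on the growth of Sobolev norms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maspero constructed time-periodic pseudodifferential perturbations of order zero that make the $H^r$ norms of solutions grow like $t^r$. He treated the harmonic oscillator, the half-wave equation and the Schrödinger–Dirac equation on Zoll manifolds. We give a simpler proof, in which the growth follows from one derivative and Jensen's inequality. In the first two models we write down the symbols and use no theorem on pseudodifferential operators. In the third we show that the theorems of Colin de Verdière and Egorov can be avoided, and that the perturbation can be arbitrarily small. We also remove the spectral hypothesis from Maspero's abstract theorem.

## 1. Results

Let $K\ge0$ be self-adjoint on a Hilbert space $H$. Put $H^r=\operatorname{Dom}K^r$, $\|u\|_r=\|(1+K)^ru\|$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. When $K\ge c>0$, this norm is equivalent to the norm $\|K^ru\|$ used in [M]. We study
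$$i\partial_t\psi=(K+V(t))\psi,\qquad V(t)=V(t)^*,\tag{1}$$
and look for solutions such that, for some $c>0$,
$$\|\psi(t)\|_r\ge c|t|^r\quad\text{for all large }|t|.\tag{2}$$

The three models, with their classes $\Psi^0$ of operators of order zero, are the following.

1. **Harmonic oscillator.** Here $K=\frac12(-\partial_x^2+x^2)$ on $L^2(\mathbb R)$. The class $\Psi^0$ consists of the Weyl quantizations $a^w$ of symbols with $|\partial^\alpha a|\le C_\alpha(1+x^2+\xi^2)^{-|\alpha|/2}$.
2. **Half-wave equation.** Here $K=|D|$ on $L^2(\mathbb T)$. The class $\Psi^0$ consists of the operators $e^{ijx}\mapsto a(x,j)e^{ijx}$ with $|\partial_x^\alpha\triangle^\beta a|\le C_{\alpha\beta}\langle j\rangle^{-\beta}$, where $\triangle$ is the forward difference in $j$. Symbols may be complex, as the construction in [M] already requires.
3. **Zoll manifolds.** Here $K=\sqrt{-\Delta+m^2}$, $m\neq0$, on a closed connected Riemannian manifold $M$ with $2\pi$-periodic geodesic flow. The class $\Psi^0$ consists of the classical pseudodifferential operators of order zero.

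**Theorem 1 (Maspero).** *In each model there is a self-adjoint $V\in C^\infty(\mathbb T,\Psi^0)$ with the following property. For every real $r\ge1$ and every nonzero $\psi_0\in H^r$, the solution of (1) with $\psi(0)=\psi_0$ stays in $H^r$ and satisfies (2). In the first two models $V$ can be arbitrarily small.*

This contains Theorems 3.4, 3.17 and 3.23 of [M], in the numbering of the first arXiv version. Maspero deduces them from an abstract statement, his Theorem 2.5. That statement is part (a) below under the additional hypothesis

(A) $K$ has discrete spectrum contained in $\mathbb N+\lambda$ for some $\lambda\geq 0$.

**Theorem 2.**

*(a) Let $A$ be self-adjoint on $H$ and bounded on $H^r$. Assume:*

- *(B) for some $\psi_0\in H^r$ and $c,\mu>0$, one has $\|e^{-itA}\psi_0\|_r\ge ct^{\mu r}$ for large $t$;*
- *(C) the map $t\mapsto e^{-itK}Ae^{itK}$ is smooth with values in $\mathcal L(H^r)$.*

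*Then there is a self-adjoint $V\in C^\infty(\mathbb T,\mathcal L(H^r))$ such that the solution of (1) starting at $\psi_0$ stays in $H^r$ and obeys the bound in (B).*

*(b) Assume only that, for some $G$, every interval $[E,E+G]$ with $E\ge0$ meets the spectrum of $K$. Then there is a self-adjoint trigonometric polynomial $V(t)$, with coefficients bounded on every $H^r$, for which (1) has a solution that lies in every $H^r$ and satisfies (2) for all $r\ge1$.*

### Previous work

Delort [D] first obtained (2) for the oscillator with a perturbation of order zero. Maspero [M] gave a much shorter construction and treated the other two models. He reversed a change of variables of Graffi and Yajima [GY], which had also been used in [BGMR]. The exponent in (2) is optimal [MR].

Later papers prove (2) for large or generic classes of perturbations, using normal forms and Mourre theory [M2, M3, LMR]. The explicit constructions in [Th, LZ] use non-periodic perturbations. The simplest proof of Theorem 1 that I know of is that of [M].

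### What is new

The proof of Theorem 2.5 in [M] is a single change of variables. I keep that step and do not claim to shorten it. I also keep Maspero's choices of $A$. The work in [M] lies in verifying the hypotheses and showing that $V$ is pseudodifferential, and this is the part simplified here.

| Step | In [M] | Here |
|---|---|---|
| Growth in $H^r$ | Lie series and multinomial expansion of $\operatorname{ad}_A^N(K^{2r})$ | One derivative and Jensen's inequality |
| Oscillator | Chodosh's characterization of $\Psi^0$ [C] and Egorov's theorem | Gaussian integrals |
| Half-wave equation | Egorov's theorem | The symbol is written down |
| Zoll manifolds | Theorems of Colin de Verdière and Egorov | The same two (§3.4), or only the symbolic calculus (§4) |

Sections 2 and 3 contain the complete proofs of Theorems 1 and 2. Section 4 is independent of them.

To my knowledge, three statements are also new: the removal of (A), the unconditional Theorem 2(b), and Theorem 3 in §4. The last gives arbitrarily small periodic perturbations on Zoll manifolds, which the construction of [M] does not provide (see Remarks 3.24–3.25 there).

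## 2. The mechanism

Let $Q$ be a bounded self-adjoint operator commuting with $K$, and put $L=K+Q$. Then $e^{-itL}$ is an isometry of every $H^r$. Given a self-adjoint $A$ that is bounded on $H^r$, set, as in [M],
$$V(t)=Q+e^{-itL}Ae^{itL},\qquad \psi(t)=e^{-itL}e^{-itA}\psi_0.\tag{3}$$
Differentiation shows that $\psi$ solves (1), and
$$\|\psi(t)\|_r=\|e^{-itA}\psi_0\|_r .$$
If $\operatorname{spec}L\subset\mathbb Z+\lambda$, then $e^{2\pi iL}$ is a scalar, so $V$ is $2\pi$-periodic. If $A$ is bounded on every $H^r$ and $\psi_0$ lies in every $H^r$, then $\psi$ is smooth in $t$ with values in each $H^r$.

**Proof of Theorem 2(a).** Take the integer part $L=\lfloor K\rfloor$. Then $Q=\lfloor K\rfloor-K$ has norm at most $1$ on every $H^r$. The perturbation
$$V(t)=Q+e^{-itQ}\big(e^{-itK}Ae^{itK}\big)e^{itQ}$$
is periodic, and it is smooth by (C). The growth is (B). Under (A), one can instead take $Q=0$ and obtain Maspero's perturbation. ∎

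Two inequalities give all the growth in §3. First, Jensen's inequality for the spectral measure of $(1+K)^2$ gives
$$\|u\|_r\ge\|u\|_1^{\,r}\qquad(\|u\|=1,\ r\ge1).\tag{4}$$
Since $\|\psi(t)\|$ is constant, **it suffices to prove (2) for $r=1$.**

Second, on a closed Riemannian manifold, for $v$ smooth and real and $f\in H^1$,
$$\|\nabla(e^{-itv}f)\|=\|\nabla f-itf\nabla v\|\ \ge\ |t|\,\|f\nabla v\|-\|\nabla f\|.\tag{5}$$
If $v$ has finitely many critical points and $f\ne0$, the right side grows linearly in $|t|$.

## 3. Proofs of Theorems 1 and 2(b)

Throughout this section $\varepsilon\neq0$ is an arbitrary real number.

### 3.1. The half-wave equation

Take $Q=0$ and let $A$ be multiplication by $\varepsilon\cos x$. Since $\|\partial_xu\|\le\|u\|_1$, inequality (5) gives (2).

Applying $V(t)=\varepsilon e^{-it|D|}(\cos x)e^{it|D|}$ to $e^{ijx}$ shows that its symbol is
$$a(t,x,j)=\varepsilon\begin{cases}\cos(x-t),&j>0,\\ e^{-it}\cos x,&j=0,\\ \cos(x+t),&j<0.\end{cases}$$
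For $\beta\ge1$, the difference $\triangle^\beta a$ vanishes when $|j|>\beta$. Hence $V\in C^\infty(\mathbb T,\Psi^0)$. ∎

### 3.2. Shifting eigenvectors

We treat the oscillator and Theorem 2(b) together.

- For the oscillator, take $L=K$. Let $e_n$ be the Hermite functions, with eigenvalues $k_n=n+\frac12$.
- For Theorem 2(b), take $L=\lfloor K\rfloor$. Its spectrum consists of nonnegative integers and comes within distance $1$ of every point of $\operatorname{spec}K$. It is therefore a sequence of eigenvalues $k_0<k_1<\cdots$ with bounded gaps. Choose a unit eigenvector $e_n$ for each $k_n$.

In both cases $k_n\ge n$, and $k_{n+1}-k_n\in\{1,\dots,N\}$ for some $N$. Also $L$ is a function of $K$ with $1+L\le1+K\le2(1+L)$.

Define $Se_n=e_{n+1}$, and let $S=0$ on the orthogonal complement of the $e_n$. The operators $S$ and $S^*$ are bounded on every $H^r$, because $1\le(1+k_{n+1})/(1+k_n)\le1+N$. Moreover,
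$$e^{-itL}Se^{itL}=\sum_{\ell=1}^Ne^{-i\ell t}S\Pi_\ell,$$
where $\Pi_\ell$ projects onto the closed span of those $e_n$ with $k_{n+1}-k_n=\ell$. So for $A=\varepsilon(S+S^*)$, the perturbation (3) is a trigonometric polynomial with coefficients bounded on every $H^r$.

As in [M, Remark 3.8], consider the isometry into $L^2(\mathbb T)$ given by
$$J\sum_nu_ne_n=\pi^{-1/2}\sum_nu_n\sin\big((n+1)y\big).$$
On the closed span of the $e_n$ it satisfies
$$JA=(2\varepsilon\cos y)J,\qquad \|\partial_yJu\|^2=\sum_n(n+1)^2|u_n|^2\le\|u\|_1^2.$$
Thus (5), with $v=2\varepsilon\cos y$ and $f=J\psi_0$, gives (2) for every nonzero $\psi_0\in H^r$ in that span. Taking $\psi_0=e_0$ proves Theorem 2(b). For the oscillator the span is all of $H$, so every nonzero solution grows. ∎

*Remark.* The alternative argument in [M, Lemma 3.10] uses $[A,[A,K]]=0$. In fact $[A,[A,K]]e_0=-2\varepsilon^2e_0$. The proof above does not use this commutator.

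### 3.3. The symbol for the oscillator

For the oscillator, $V(t)=\varepsilon(e^{-it}S+e^{it}S^*)$. It remains to show that $S\in\Psi^0$. Write $z=x-i\xi$ and $\rho=x^2+\xi^2$.

**Lemma.** *One has $S=(zF(\rho))^w$, where*
$$F(\rho)=\int_0^1\frac{e^{-\tau\rho}}{\sqrt{\pi\operatorname{artanh}\tau}}\,d\tau .$$

*Proof.* Let $g=e^{-\tau\rho}$ with $0<\tau<1$. The kernels of $g^w$ and $(zg)^w$ are, respectively,
$$\kappa(x,y)=\frac1{\sqrt{4\pi\tau}}\exp\Big(-\frac{\tau(x+y)^2}4-\frac{(x-y)^2}{4\tau}\Big),\qquad \Big(\frac{x+y}2+\frac{x-y}{2\tau}\Big)\kappa(x,y).$$
Let $R=x-\partial_x$, so that $Re_n=\sqrt{2n+2}\,e_{n+1}$. Computing $(x-\partial_x)\kappa$, $(y+\partial_y)\kappa$ and $\int\kappa\,e^{-y^2/2}dy$ gives
$$R\,g^w=(1+\tau)(zg)^w,\qquad g^wR=(1-\tau)(zg)^w,\qquad g^we_0=\frac{e_0}{1+\tau}.$$
Put $q=(1-\tau)/(1+\tau)$. Then $g^wR=qRg^w$, so by induction $g^we_n=q^n(1+\tau)^{-1}e_n$. Consequently
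$$(zg)^we_n=\sqrt{2n+2}\;q^n(1+\tau)^{-2}\,e_{n+1}.$$
Now integrate in $\tau$. Fubini's theorem applies to each matrix element, since a matrix element is the integral of the symbol against a Schwartz function. With $\tau=\tanh s$ we have $q=e^{-2s}$ and $(1+\tau)^{-2}d\tau=q\,ds$. Hence
$$(zF)^we_n=\Big(\sqrt{2n+2}\int_0^\infty\frac{e^{-(2n+2)s}}{\sqrt{\pi s}}\,ds\Big)e_{n+1}=e_{n+1}.\qquad∎$$

Since $\operatorname{artanh}\tau\ge\tau$,
$$|F^{(k)}(\rho)|\le\int_0^1\tau^{k-1/2}e^{-\tau\rho}\,d\tau\le C_k(1+\rho)^{-k-1/2}.$$
The chain rule gives $|\partial^\alpha_{x,\xi}F(\rho)|\le C_\alpha(1+\rho)^{-(1+|\alpha|)/2}$. So $xF$ and $\xi F$ are symbols of order zero, and
$$V(t)=2\varepsilon\,\big[(x\cos t-\xi\sin t)\,F(x^2+\xi^2)\big]^w$$
belongs to $C^\infty(\mathbb T,\Psi^0)$. This proves Theorem 1 for the oscillator. ∎

The formula for $g^we_n$ is Mehler's, and integrating it to obtain Weyl symbols is a standard device. For related symbol computations see [DK, HDS]. I claim no priority for the formula in the Lemma.

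### 3.4. Zoll manifolds

We use two published theorems, both also used in [M].

- **Colin de Verdière [CdV].** There is a self-adjoint classical pseudodifferential operator $Q$ of order $-1$, commuting with $K$, such that $\operatorname{spec}(K+Q)\subset\mathbb Z+\lambda$ for some real $\lambda$.
- **Egorov (see [T]).** If $L$ is a self-adjoint elliptic classical operator of order $1$ on $M$ and $A\in\Psi^0$, then $t\mapsto e^{-itL}Ae^{itL}$ is smooth with values in $\Psi^0$.

Take this $Q$ in (3), and let $A$ be multiplication by a Morse function $v$. Then $V\in C^\infty(\mathbb T,\Psi^0)$. Since $\|\nabla u\|\le\|u\|_1$, inequality (5) gives (2). This completes the proof of Theorem 1. ∎

## 4. Zoll manifolds without those two theorems

Theorem 3.23 of [M] asserts the existence of a growing solution, not the growth of all solutions. We now prove it, with an arbitrarily small $V$, directly from the periodicity of the geodesic flow. The method is that of propagation observables in scattering theory, due to Sigal and Soffer (see [DG]).

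**The calculus.** In this section $S^k=S^k_{1,0}(T^*M)$, and $\Psi^k$ is the corresponding class of operators. Choose finitely many charts in which the Riemannian volume is Lebesgue measure, and real cutoffs $\theta_j$ supported in them with $\sum\theta_j^2=1$. Set
$$\operatorname{Op}(a)=\sum_j\theta_j\,a_j^w\,\theta_j,$$
where $a_j$ is $a$ in the $j$-th chart, multiplied by a real cutoff equal to $1$ near $\operatorname{supp}\theta_j$. Real symbols give symmetric operators.

Fix a smooth real $\chi=\chi(|\xi|)$ that vanishes near $\xi=0$ and equals $1$ for $|\xi|\ge1$. Put $p=\chi|\xi|$ and $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. For $a\in S^k$ and $b\in S^l$ the following hold, uniformly on bounded sets.

- **(P1)** $\operatorname{Op}(a)\in\Psi^k\subset\mathcal L(H^s,H^{s-k})$ and $[\Psi^k,\Psi^l]\subset\Psi^{k+l-1}$.
- **(P2)** $\operatorname{Op}(a)\operatorname{Op}(b)-\operatorname{Op}(ab)\in\Psi^{k+l-1}$ and $i[\operatorname{Op}(a),\operatorname{Op}(b)]-\operatorname{Op}(\{a,b\})\in\Psi^{k+l-3}$.
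- **(P3)** $K-\operatorname{Op}(p)\in\Psi^{-1}$.

The first two are the standard Weyl calculus, together with the invariance of the Weyl symbol modulo two orders under these changes of chart [H, §§18.1, 18.5]. For (P3), recall that $K$ is classical [S]. Its subprincipal symbol vanishes because $K^2=-\Delta+m^2$ has Weyl symbol $|\xi|^2$ modulo $S^0$.

Let $\phi_t$ be the Hamiltonian flow of $|\xi|$ on $T^*M\setminus0$. It is canonical and $2\pi$-periodic, preserves $|\xi|$, and commutes with dilations in $\xi$. We regard functions on $M$ as functions on $T^*M$.

**Theorem 3.** *Let $v\in C^\infty(M)$ be real and nonconstant. Put $a_t=\chi\cdot(v\circ\phi_{-t})$ and $V(t)=\operatorname{Op}(a_t)$. Then (1) has a smooth solution such that, for every $r>0$, one has $\|\psi(t)\|_r\ge c_rt^r$ for large $t$, with $c_r>0$.*

This $V$ is self-adjoint, classical of order zero, and smooth and periodic in $t$. It is linear in $v$, so it can be made arbitrarily small.

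*Proof.* We show that a fixed part of the solution stays where $\xi/t$ is close to $-dv(x)$, in the frame moving with $\phi_t$.

**Step 1: a monotone classical observable.** Choose $\delta>0$ and a real $\zeta\in C^\infty(M)$ such that $|dv|\ge2\delta$ on $\operatorname{supp}\zeta$ and $\zeta^2$ has mean $1$. Choose a real $\eta\in C_c^\infty((0,\delta))$ with $\int\eta(s)^2\,ds/s=1$, and put
$$\gamma(s)=\int_s^\infty\eta(\sigma)^2\,\frac{d\sigma}\sigma .$$
Then $\gamma=1$ near $0$, $\gamma=0$ on $[\delta,\infty)$, and $-s\gamma'(s)=\eta(s)^2$. For $t\ge1$ define
$$s_t=|\xi/t+dv(x)|,\qquad B_t=\zeta^2\gamma(s_t),\qquad W_t=\zeta\,\eta(s_t).$$
The functions $B_t$ and $W_t$ are smooth and supported in $\delta t\le|\xi|\le Ct$.

The derivation $\partial_t+\{v,\cdot\}$ annihilates $x$ and $\xi+t\,dv(x)$, so it sends $s_t$ to $-s_t/t$. Therefore
$$\partial_tB_t+\{v,B_t\}=W_t^2/t.$$
Put $b_t=B_t\circ\phi_{-t}$ and $w_t=W_t\circ\phi_{-t}$. For large $t$ we have $\chi=1$ near their supports. Since $\phi_t$ is canonical, it follows that
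$$\partial_tb_t+\{p+a_t,b_t\}=w_t^2/t.\tag{6}$$

**Step 2: quantization.** We have $b_t(x,\xi)=(B_1\circ\phi_{-t})(x,\xi/t)$, and likewise for $w_t$. By periodicity, the functions $B_1\circ\phi_{-t}$ and $W_1\circ\phi_{-t}$ form a bounded subset of $C_c^\infty(T^*M\setminus0)$. Hence
$$t^kb_t\ \text{ and }\ t^kw_t\quad\text{are bounded in }S^k\text{ for every real }k.\tag{7}$$
Put $\Phi(t)=\operatorname{Op}(b_t)$. Apply (P1)–(P3) with $t^2b_t\in S^2$, $w_t\in S^0$ and $tw_t\in S^1$. In the operator norm on $L^2$ this gives
$$i[K+V,\Phi]=\operatorname{Op}(\{p+a_t,b_t\})+O(t^{-2}),\qquad \operatorname{Op}(w_t^2)=\operatorname{Op}(w_t)^2+O(t^{-1}).$$

Since $V$ is continuous with values in every $\mathcal L(H^r)$, smooth data at any initial time give smooth global solutions of (1), and $\|\psi(t)\|$ is constant. For such a solution with $\|\psi\|=1$, identity (6) yields, for large $t$,
$$\frac d{dt}\langle\Phi\psi,\psi\rangle\ \ge\ \frac1t\|\operatorname{Op}(w_t)\psi\|^2-\frac C{t^2}\ \ge\ -\frac C{t^2}.\tag{8}$$
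The constant $C$ and the range of $t$ do not depend on $\psi$.

**Step 3: the initial datum.** For $T\in2\pi\mathbb N$ we have $b_T=B_T$. Put $u_T=(\operatorname{vol}M)^{-1/2}e^{-iTv}$. We claim that
$$\lim_{T\to\infty}\langle\Phi(T)u_T,u_T\rangle=\frac1{\operatorname{vol}M}\int_MB_1(x,-dv(x))\,dx=1.$$
Indeed, let $\check B_j(x,y)$ be the inverse Fourier transform in $\xi$ of $(B_1)_j$. It decreases rapidly in $y$, uniformly in $x$. The $j$-th chart contributes $(\operatorname{vol}M)^{-1}$ times
$$\iint\check B_j\Big(x-\frac y{2T},y\Big)\,e^{iT(v(x)-v(x-y/T))}\,\theta_j(x)\,\theta_j\Big(x-\frac yT\Big)\,dy\,dx.$$
By dominated convergence and Fourier inversion, this integral tends to $\int\theta_j^2\,B_1(x,-dv(x))\,dx$. Summing over $j$ proves the claim.

Fix $T\in2\pi\mathbb N$ so large that (8) holds for $t\ge T$ and $\langle\Phi(T)u_T,u_T\rangle-C/T\ge\frac12$. Let $\psi$ be the solution with $\psi(T)=u_T$. Integrating (8), and then using (P1) and (7) with $k=r$, we get for all $t\ge T$
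$$\tfrac12\le\langle\Phi(t)\psi(t),\psi(t)\rangle\le\|\Phi(t)\psi(t)\|\le C_r\,t^{-r}\|\psi(t)\|_r.\qquad∎$$
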